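# Sharp height bounds for the j-invariants of isogenous elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ we determine exactly the supremum of $|h(j')-h(j)|$ over all isogenies of degree $N$ between elliptic curves over $\overline{\mathbb Q}$. In Pazuki's bound $12\log N+9.204$, the coefficient $12$ is optimal and the best constant is $5.5428\ldots$. We also improve his height-dependent bound. Outside an explicitly bounded number of pairs for each $N$, the larger height in that bound can be replaced by the smaller one, which removes a term $6\log\log N$. For prime $N$, the resulting estimates are sharp up to an additive constant.

## 1. Introduction

Let $\varphi:E\to E'$ be an isogeny of degree $N$ between elliptic curves over $\overline{\mathbb Q}$, with $j$-invariants $j,j'$. Write $h=h(j)$ and $h'=h(j')$ for the absolute logarithmic Weil heights. The dual isogeny makes the roles of $E$ and $E'$ symmetric.

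### Previous results

Pazuki [Pa, Theorem 1.1] proved
$$|h'-h|\le 12\log N+9.204,\tag{P1}$$
$$h'-h\le 6\log N+6\log(1+h')+10.68.\tag{P2}$$
To my knowledge these remain the best general bounds. They are the ones used in 2026 by Fowler [Fo, §3] and by Ehrlich and Kieffer [EK, §5].

For bounded $h$, (P2) gives $h'\le6\log N+6\log\log N+O(1)$. More is known on average over all cyclic $N$-isogenies from one curve. Autissier [Au] computed the average Faltings height. A similar $\log\log N$ term in the explicit bound of Breuer and Pazuki [BP] for modular polynomials was removed in [BGP]. These averaged results do not remove the term for individual isogenies.

### New results

Put $q=e^{2\pi i\tau}$, $E_4=1+240\sum\sigma_3(m)q^m$ and $\Delta=q\prod(1-q^m)^{24}$, so that $j=E_4^3/\Delta$. Let $\tau_0=\frac12+iy_0$ be the unique point with $y_0>\sqrt3/2$ and $j(\tau_0)=-1$. Define
$$c_N=3\log\frac{E_4(N\tau_0)}{E_4(\tau_0)}.$$

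**Theorem A.** *For every $N\ge2$, the supremum over all isogenies of degree $N$, or over the cyclic ones, is*
$$\sup|h'-h|=12\log N+c_N.$$
*Moreover $\max_Nc_N=c_2=5.5428\ldots$ and $\lim c_N=5.5334\ldots$. In particular, every isogeny satisfies*
$$|h'-h|\le12\log N+5.543 .$$

**Theorem B.** *Every isogeny satisfies*
$$h'-h\le6\log N+6\log(1+h'/2).$$

This improves (P2) by at least $10.68$ in all cases.

Let $\Phi_N\in\mathbb Z[X,Y]$ be the modular polynomial, whose zeros are the cyclically $N$-isogenous pairs. For $N\ge2$ it is irreducible over $\mathbb C$, symmetric, and monic of degree $\psi(N)=N\prod_{p\mid N}(1+1/p)$ in each variable.

**Theorem C.** *Let $N\ge2$. All but at most $15\,\psi(N)^2(1+\log N)$ of the zeros $(j,j')\in\overline{\mathbb Q}^2$ of $\Phi_N$ satisfy*
$$h'-h\le6\log N+6\log(h+8)+27.$$

The set of exceptions is Galois stable. So the inequality holds whenever $[\mathbb Q(j,j'):\mathbb Q]>15\psi(N)^2(1+\log N)$. For bounded $h$ it gives $h'\le6\log N+O(1)$.

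**Theorem D.** *There is an absolute constant $C$ such that, for every prime $p$ and every $H\ge C$, infinitely many zeros of $\Phi_p$ in $\overline{\mathbb Q}^2$ satisfy*
$$h\le H\qquad\text{and}\qquad h'-h\ge6\log p+6\log\min(p,H)-C.$$

Taking $H=p$ shows that neither coefficient $6$ in Theorem B or C can be lowered. Theorems A, C and D together give, uniformly in the prime $p$ and in $H\ge C$,
$$\limsup_{\Phi_p(j,j')=0,\ h\le H}(h'-h)=6\log p+6\log\min(p,H)+O(1),$$
where the limit superior is taken by discarding finite sets of pairs.

The constants in Theorems B and C, other than the coefficients $6$, are not claimed to be optimal. I do not know whether Theorem C needs any exceptions.

## 2. Notation and a local decomposition

Write $y=\operatorname{Im}\tau$, $r=|q|$ and $\log^+x=\log\max(1,x)$. Set
$$G=\log\max(|E_4|^3,|\Delta|),\qquad \|\Delta\|=y^6|\Delta|,\qquad \Gamma=G+6\log y=\log^+|j|+\log\|\Delta\|.$$
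The functions $\|\Delta\|$ and $\Gamma$ are $\mathrm{SL}_2(\mathbb Z)$-invariant, so they are functions of a complex elliptic curve.

Call $\tau$ *reduced* if it lies in the standard fundamental domain. For $E=\mathbb C/\Lambda$, let $y(E)\ge\sqrt3/2$ be the imaginary part of a reduced parameter. It equals the covolume of $\Lambda$ divided by the squared length of a shortest nonzero vector.

For $r\le1/200$, the $q$-expansions give
$$|E_4-1|\le251r,\qquad \bigl|\log|\Delta/q|\bigr|\le24.2\,r.\tag1$$
For reduced $\tau$ we have $r\le e^{-\pi\sqrt3}<0.004334$, and therefore
$$G\le3\log(1+251r)\le2.21,\qquad \bigl|\log|\Delta|+2\pi y\bigr|\le0.105.\tag2$$

Let $\Delta(E,\omega)$ be the discriminant of a Weierstrass equation with invariant differential $\omega$. It satisfies $\Delta(E,a\omega)=a^{-12}\Delta(E,\omega)$. For an isogeny $\varphi$ and a place $v$, put
$$u=\frac{\Delta(E',\omega')}{\Delta(E,\varphi^*\omega')},\qquad \delta_v=\log^+|j'|_v-\log^+|j|_v+\log|u|_v .$$
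The number $u$ does not depend on $\omega'$. On the modular curve $Y_0(N)$ it is the regular function $N^{12}\Delta(N\tau)/\Delta(\tau)$, which is defined over $\mathbb Q$.

If $\varphi$ is defined over a number field $K$, the product formula gives
$$h'-h=\sum_v\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]}\,\delta_v.\tag3$$
The next lemma is a local form of Faltings' isogeny formula [Fa, Lemma 5], which also underlies [Pa].

**Lemma 1.**

(a) *If $v$ is archimedean, then $|u|_v=N^6\|\Delta\|(E')/\|\Delta\|(E)$ and $\delta_v=6\log N+\Gamma(E')-\Gamma(E)$.*

(b) *If $v\mid p$, then $\delta_v\le0$. Equality holds if $p\nmid N$. It also holds for the natural cyclic $N$-isogeny of Tate curves $\mathbb G_m/p^{N\mathbb Z}\to\mathbb G_m/p^{\mathbb Z}$ over $\mathbb Q_p$.*

*Proof.* (a) Write $\varphi$ as $\mathbb C/\Lambda\to\mathbb C/\Lambda'$ with $[\Lambda':\Lambda]=N$, and use $|\Delta(\mathbb C/\Lambda,dz)|=(2\pi)^{12}\operatorname{covol}(\Lambda)^{-6}\|\Delta\|(\mathbb C/\Lambda)$.

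(b) Extend the field so that both curves are semistable, and let $\omega,\omega'$ be Néron differentials. Then $\log|\Delta(E,\omega)|_v=-\log^+|j|_v$, and likewise for $E'$. Writing $\varphi^*\omega'=a\omega$, we obtain $\delta_v=12\log|a|_v$. The Néron mapping property, applied to $\varphi$ and its dual, shows that $a$ and $N/a$ are integral. The Tate isogeny preserves the Néron differential $dt/t$, so there $a=1$. ∎

Let $\langle\cdot\rangle$ denote the mean over the embeddings $K\to\mathbb C$. By (3) and Lemma 1,
$$h'-h\le6\log N+\langle\Gamma(E')\rangle-\langle\Gamma(E)\rangle.\tag4$$

## 3. The archimedean extremal problem

Write $q_0=e^{2\pi i\tau_0}=-r_0$. Since $\Delta(\tau_0)<0$, we have $E_4(\tau_0)^3=|\Delta(\tau_0)|$. Use
$$E_4=1+240q+2160q^2+6720q^3+17520q^4+\cdots,\qquad \Delta=q-24q^2+252q^3-1472q^4+\cdots.$$
The value of $E_4^3+\Delta$ is about $3\cdot10^{-7}$ at $q=-0.0036248$ and about $-1.5\cdot10^{-6}$ at $q=-0.0036249$. The omitted terms contribute less than $10^{-8}$. Hence $q_0$ lies between these two points, and $0.00395239<|\Delta(\tau_0)|<0.00395252$. Consequently
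$$G(\tau_0)=-5.5334\ldots,\qquad 3\log E_4(2\tau_0)=0.00944\ldots,\qquad |3\log E_4(N\tau_0)|<10^{-4}\quad(N\ge3),\tag5$$
and $c_2=5.5428\ldots$. This proves the numerical assertions of Theorem A.

**Lemma 2.** *If $|q|\le1/200$ and $N\ge2$, then*
$$G(\tau)\ge G(\tau_0)\qquad\text{and}\qquad G(N\tau)-G(\tau)\le G(N\tau_0)-G(\tau_0)=c_N.$$

*Proof.* We regard $E_4$ and $\Delta$ as functions of $q$. Write $q=-re^{i\theta}$ and put
$$x=r-r_0,\qquad z=r(1-\cos\theta),\qquad \rho=|x|+z\le0.015.$$
Then $\operatorname{Re}q-q_0=z-x$. For a real power series $f=\sum_{m\ge1}f_mq^m$, let $|f|_*=\sum m^2|f_m|\,200^{1-m}$. Since $1-\cos m\theta\le m^2(1-\cos\theta)$, we have
$$|\operatorname{Re}f(q)-f(q_0)|\le|f|_*\,\rho.\tag6$$

We need three such norms:
$$|E_4-1-240q|_*=240\,(0.18+0.0063+0.000146+\cdots)<45,$$
$$|\log(\Delta/q)|_*=24\,(1+0.03+0.0003+\cdots)<25,$$
$$|3\log E_4(q^N)|_*\le720\sum_{m\ge1}m^2\,40^{-m}<20.$$
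For the third, (1) gives $|\log E_4|\le0.3$ on $|q|\le10^{-3}$, so the $m$-th coefficient of $\log E_4$ has modulus at most $0.3\cdot1000^m$. The worst case is $N=2$, because $m^2200^{1-m}$ decreases with $m$.

We claim that
$$G(\tau)\ge G(\tau_0)+20\rho.\tag7$$

If $x\ge z/2$, then $x\ge\rho/3$ and $\log(r/r_0)\ge x/r\ge200x$. By (6),
$$\log|\Delta(q)|-G(\tau_0)\ge200x-25\rho\ge20\rho.$$

If $x<z/2$, then $z-x\ge\rho/3$. By (6),
$$\operatorname{Re}E_4(q)-E_4(q_0)\ge240(z-x)-45\rho\ge35\rho.$$
Since $0<E_4(q_0)<1$ and $35\rho<1$, this gives $3\log|E_4(q)|-G(\tau_0)\ge3\log(1+35\rho)\ge20\rho$. So (7) holds in both cases.

Finally, $G(N\tau)=3\log|E_4(q^N)|$ by (1). Thus (6) gives $G(N\tau)\le G(N\tau_0)+20\rho$. Together with (7), this proves the lemma. ∎

**Proposition 3.** *Every isogeny $E\to E'$ of degree $N\ge2$ over $\mathbb C$ satisfies*
$$\Gamma(E')-\Gamma(E)\le6\log N+c_N.$$
*Equality holds for $\mathbb C/(\mathbb Z+\tau_0\mathbb Z)\to\mathbb C/(\frac1N\mathbb Z+\tau_0\mathbb Z)$.*

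*Proof.* Put $\phi=\Gamma(E')-\Gamma(E)-6\log N$. For the isogeny $\mathbb C/(\mathbb Z+\tau\mathbb Z)\to\mathbb C/(\frac1N\mathbb Z+\tau\mathbb Z)$ we have $\phi=G(N\tau)-G(\tau)$. This gives the equality case.

In general, represent the isogeny by lattices $\Lambda\subset\Lambda'$, scaled so that $1/N$ is a shortest nonzero vector of $\Lambda'$. Then $1\in\Lambda$. Let $s\le1$ be the least squared length of a nonzero vector of $\Lambda$, and let $V$ be the covolume of $\Lambda$. Then
$$y(E)=V/s,\qquad V\ge\tfrac{\sqrt3}2s,\qquad y(E')=NV\ge\sqrt3\,s.$$
If $\tau_1,\tau_1'$ are reduced parameters of $E,E'$, it follows that
$$\phi=G(\tau_1')-G(\tau_1)+6\log s.$$

Suppose that $\phi>c_N$. Lemma 2 gives $G(\tau_1)\ge G(\tau_0)$, and (5) gives $c_N>-G(\tau_0)-0.001$. Hence
$$6\log s>-G(\tau_1')-0.001.$$
We combine this with (2) three times.

1. From $G(\tau_1')\le2.21$ we get $s>0.69$, so $y(E')>1.19$.
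2. Then $G(\tau_1')<0.4$, so $s>0.93$ and $y(E')>1.6$.
3. Then $G(\tau_1')<0.04$, so $s>0.99$ and $V>0.85$.

As $s>1/4$, the vector $1$ is primitive in $\Lambda$. Thus $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\operatorname{Im}\tau=V$, and comparing indices gives $\Lambda'=\frac1N\mathbb Z+\tau\mathbb Z$. Since $V>0.85$, we have $|q|<1/200$. Lemma 2 now gives $\phi\le c_N$, a contradiction. ∎

## 4. Proofs of Theorems A and B

We use the following case of a theorem of Moret-Bailly [MB, Théorème 1.3].

> Let $U/\mathbb Q$ be a smooth, geometrically connected curve and $\Sigma$ a finite set of places of $\mathbb Q$. For $v\in\Sigma$, let $\Omega_v\subset U(\mathbb Q_v)$ be nonempty and open. Then there are a number field $K$, in which every $v\in\Sigma$ splits completely, and a point of $U(K)$ whose image under every embedding $K\to\mathbb Q_v$, $v\in\Sigma$, lies in $\Omega_v$.

**Proof of Theorem A.** The upper bound follows from (4) and Proposition 3, applied to $\varphi$ and to its dual. For $N=1$ we have $h=h'$.

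For the lower bound, take $U=Y_0(N)$, $\Sigma=\{\infty\}\cup\{p:p\mid N\}$ and $\varepsilon>0$. Each $\delta_v$ is continuous on $U(\mathbb Q_v)$, so the sets
$$\Omega_\infty=\{\delta_\infty>12\log N+c_N-\varepsilon\},\qquad \Omega_p=\{\delta_p>-\varepsilon\}$$
are open. The set $\Omega_p$ contains the Tate isogeny of Lemma 1. The set $\Omega_\infty$ contains the extremal isogeny of Proposition 3, which is real because $\bar\tau_0=1-\tau_0$.

Moret-Bailly's theorem provides a cyclic $N$-isogeny over $\overline{\mathbb Q}$ meeting these conditions at all places above $\Sigma$. At the other places $\delta_v=0$. By (3),
$$h'-h>12\log N+c_N-|\Sigma|\varepsilon .$$
Letting $\varepsilon\to0$ finishes the proof. ∎

**Lemma 4.** *For every complex elliptic curve,*
$$-6.4\le\Gamma\le6\log\frac{\log^+|j|+9/4}{2\pi},\qquad \log\|\Delta\|\le-6.17,\qquad \max(1,|j|)\,\|\Delta\|^2\le1.$$

*Proof.* Take $\tau$ reduced. By Lemma 2, $\Gamma\ge G(\tau_0)+6\log(\sqrt3/2)>-6.4$. By (2),
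$$\log\|\Delta\|\le0.105+\max_{y>0}(6\log y-2\pi y)<-6.17,$$
$$\log\bigl(\max(1,|j|)\|\Delta\|^2\bigr)=G+\log|\Delta|+12\log y\le2.315+\max_{y>0}(12\log y-2\pi y)<0.$$

Put $J=\log^+|j|$. It remains to show that $2\pi e^{\Gamma/6}\le J+9/4$.

If $J\le10$, then
$$2\pi e^{\Gamma/6}\le2\pi e^{(J-6.17)/6}\le\tfrac94e^{J/6}\le J+\tfrac94.$$
The last inequality holds at $J=0$ and $J=10$, hence between them by convexity.

If $J>10$, put $L=2\pi y$. By (2), $L\ge J-2.315>7.6$. So $|E_4|>0.87$ by (1), and $J=3\log|E_4|-\log|\Delta|\ge L-0.6$. Therefore
$$2\pi e^{\Gamma/6}=L|E_4|^{1/2}\le L+126Le^{-L}\le L+0.5\le J+1.1.\qquad∎$$

**Proof of Theorem B.** The statement is trivial if $N=1$ or $h'\le6\log 2$. Otherwise, (4), Lemma 4 and the concavity of the logarithm give
$$h'-h\le6\log N+6.4+6\log\frac{h'+9/4}{2\pi}\le6\log N+6\log\bigl(0.463\,(h'+9/4)\bigr).$$
For $h'\ge2$ we have $0.463(h'+9/4)\le1+h'/2$. ∎

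## 5. Proof of Theorem C

By (4), (2) and Lemma 4,
$$h'-h\le6\log N+6\langle\log y(E')\rangle+8.61.\tag8$$
We must bound $\langle\log y(E')\rangle$ in terms of the height of the other curve $E$. To do so we construct an integer polynomial that is small wherever $y(E')$ is large. The idea of finding a small section for a perturbed metric comes from Szpiro, Ullmo and Zhang [SUZ]. Here the box principle suffices.

Put $n=\psi(N)\ge3$.

**Proposition 5.** *Let $k\ge2$ be even, $\lambda\ge2$ real, and $w=12(k+n)$. There is a nonzero $F\in\mathbb Z[X,Y]$, with $\deg_XF<k$ and $\deg_YF<n$, such that every cyclic $N$-isogeny $E\to E'$ over $\mathbb C$ satisfies*
$$|F(j,j')|\;\|\Delta\|(E)^{2k}\,\|\Delta\|(E')^{2n}\le6k^2n^2\left(\frac{e\,(w+\lambda)}{\pi k\,y(E')}\right)^{\lambda}.\tag9$$

*Proof.* Consider the $n$ maps $M\tau=(a\tau+b)/d$ with $ad=N$, $0\le b<d$ and $\gcd(a,b,d)=1$. Put
$$j_M(\tau)=j(M\tau),\qquad \Delta_M(\tau)=(a/d)^6\Delta(M\tau).$$
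Then $y^6|\Delta_M(\tau)|=\|\Delta\|(M\tau)$, and the $j_M(\tau)$ are the roots of $\Phi_N(X,j(\tau))$. The translation $\tau\mapsto\tau+1$ permutes the $n$ pairs $(j_M,\Delta_M)$. Let $\ell_M$ be the length of the orbit of the pair indexed by $M$.

*Fourier coefficients.* Let $B=\lfloor e^\lambda\rfloor$. For $F$ of the stated degrees, with coefficients of modulus at most $B$, set
$$f_M(\tau)=F\bigl(j_M(\tau),j(\tau)\bigr)\,\Delta_M(\tau)^{2k}\Delta(\tau)^{2n}.$$
Then $y^w|f_M(\tau)|$ is the left side of (9) for the curves $E,E'$ with parameters $M\tau,\tau$. By the last inequality of Lemma 4,
$$y^w|f_M(\tau)|\le knB\qquad\text{for all }\tau.$$
The function $f_M$ is holomorphic, has period $\ell_M$, and tends to $0$ as $y\to\infty$. We may therefore write
$$f_M(\tau)=\sum_{\nu\in\ell_M^{-1}\mathbb Z_{>0}}\alpha_{M,\nu}\Bigl(\frac{2\pi e\nu}{w}\Bigr)^we^{2\pi i\nu\tau},$$
with $\alpha_{M,\nu}$ linear in $F$. Integrating along the line $y=w/(2\pi\nu)$ gives $|\alpha_{M,\nu}|\le knB$.

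The maximum of $y^{w+\lambda}e^{-2\pi\nu y}$ is $\bigl((w+\lambda)/(2\pi e\nu)\bigr)^{w+\lambda}$, and $(1+\lambda/w)^w\le e^\lambda$. Hence
$$y^{w+\lambda}|f_M(\tau)|\le\sum_\nu|\alpha_{M,\nu}|\Bigl(\frac{w+\lambda}{2\pi\nu}\Bigr)^\lambda.\tag{10}$$

*The box principle.* Put $V=k/2$ and choose one $M$ in each orbit. The chosen $\ell_M$ sum to $n$. For each chosen $M$ and each $\nu\le V$, cut the square $[-knB,knB]^2\subset\mathbb C$ into $\lfloor(V/\nu)^\lambda\rfloor^2$ equal squares. Each has diameter at most $6knB(\nu/V)^\lambda$.

Since $t^t/t!\le e^t$, the number of resulting boxes for the vector $(\alpha_{M,\nu})$ is at most
$$\prod_M\prod_{m=1}^{\ell_MV}\Bigl(\frac{\ell_MV}{m}\Bigr)^{2\lambda}\le e^{2\lambda nV}=e^{\lambda kn}<(B+1)^{kn}.$$
So two of the $(B+1)^{kn}$ polynomials with coefficients in $\{0,\dots,B\}$ fall in the same box. Their difference $F\neq0$ satisfies
$$|\alpha_{M,\nu}|\le6knB\min\bigl(1,(\nu/V)^\lambda\bigr)$$
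for all chosen $M$ and all $\nu$. As $\lambda\ge2$, we have $\sum_\nu\min(1,(V/\nu)^\lambda)\le2\ell_MV\le nk$. Thus (10) gives
$$y^{w+\lambda}|f_M(\tau)|\le6k^2n^2B\Bigl(\frac{w+\lambda}{\pi k}\Bigr)^\lambda.$$
By translation this holds for every $M$. Taking for $\tau$ a reduced parameter of $E'$ proves (9). ∎

**Proof of Theorem C.** Put $S=12(1+\log N)$. Theorem A gives $h'+6.4\le h+S$. If $h+5>S$, then $h'<2h+5$, and Theorem B gives the result.

Assume therefore that $h+5\le S$. Choose the integer $i\ge1$ with $S<2^i(h+5)\le2S$. Let $F_i$ be the polynomial of Proposition 5 for
$$k=2^in,\qquad\lambda=8nS.$$
It depends only on $N$ and $i$.

Since $\deg_YF_i<n$, it is coprime to $\Phi_N$. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$, they have at most $n(k+n)\le\frac32\,2^in^2$ common zeros. Only indices with $2^i\le2S/5$ occur. So the total number of these zeros is at most
$$\tfrac32n^2\cdot\tfrac45S<15n^2(1+\log N).$$

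Now suppose $F_i(j,j')\ne0$. At a finite place,
$$\log|F_i(j,j')|_v\le k\log^+|j|_v+n\log^+|j'|_v.$$
At the infinite places use (9) and the bound $-\log\|\Delta\|\le\log^+|j|+6.4$ from Lemma 4. The product formula gives
$$\lambda\langle\log y(E')\rangle\le\lambda\log\frac{e(w+\lambda)}{\pi k}+R,\qquad R=\log(6k^2n^2)+2k(h+6.4)+2n(h'+6.4).$$
Since $k\ge2n\ge6$, we have $\log(6k^2n^2)\le2k$ and $2n(h'+6.4)\le kh+2nS$. Thus
$$R\le3k(h+5)+2nS\le8nS=\lambda.$$
Also $(w+\lambda)/k\le18+8(h+5)\le8(h+8)$. Therefore
$$\langle\log y(E')\rangle\le2+\log\frac{8(h+8)}{\pi}.$$
Insert this in (8), and note that $8.61+12+6\log(8/\pi)<27$. ∎

## 6. Proof of Theorem D

We take a function whose zeros lie where $|j'|$ is large, and approximate its powers by integer polynomials. This idea goes back to Fekete and Szegő [FS].

Fix a prime $p$ and a real number $T$ with $1\le T\le p$. Put $n=p+1$ and $A=e^{2\pi T}$. Implied constants without subscripts are absolute. Consider the regular function
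$$g=p^{-6}u\,(j'-A)$$
on $Y_0(p)$. It is defined over $\mathbb R$, and Lemma 1 gives
$$|g|=|j'-A|\,\frac{\|\Delta\|(E')}{\|\Delta\|(E)}.$$
The maps $j,j':Y_0(p)\to\mathbb A^1$ are finite of degree $n$. Let $\mu,\mu'$ be the pull-backs under $j,j'$ of Haar measure on the unit circle, normalized to have mass $1$.

### Step 1. Two integrals

We claim that
$$\int\log|g|\,d\mu'=2\pi T+6\log p+O(1),\qquad \int\log^+|g|\,d\mu\le2\pi T-6\log T+O(1).\tag{11}$$

The classical identity $\Delta(p\tau)\prod_{b=0}^{p-1}\Delta\bigl(\frac{\tau+b}p\bigr)=\pm\Delta(\tau)^{p+1}$ shows that $\log(\|\Delta\|(E')/\|\Delta\|(E))$ has mean $6\frac{p-1}{p+1}\log p$ on each fibre of $j'$. Jensen's formula then gives the first claim.

For the second, suppose $|j|=1$ and write $y'=y(E')$. By (2) and Lemma 4,
$$\log^+|g|\le2\pi\bigl(T-\min(T,y')\bigr)+6\log y'+O(1).\tag{12}$$
Write $E=\mathbb C/\Lambda$ with $\Lambda$ of covolume $1$. These lattices form a compact family. The curves $E'$ in the fibre over $E$ correspond to the $n$ sublattices $L\subset\Lambda$ of index $p$.

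Let $t$ exceed a suitable absolute constant. Then $y'\ge t$ exactly when $L$ has a primitive vector $v$ with $|v|^2\le p/t$. Such a $v$ is unique up to sign, because $L$ has covolume $p$. It is too short to lie in $p\Lambda$, so it is primitive in $\Lambda$. Conversely, each primitive vector of $\Lambda$ lies in exactly one $L$. The standard count of primitive lattice vectors in a disc therefore gives
$$\#\{L:y'\ge t\}=\frac3\pi\,\frac pt+O\bigl((p/t)^{2/3}\bigr).$$

Integrate this against $dt$ up to $T\le p$, and against $dt/t$ up to $\infty$. On the fibre, the mean of $\min(T,y')$ is then $\frac3\pi\log T+O(1)$, and the mean of $\log y'$ is $O(1)$. With (12), this proves the second claim.

### Step 2. Rounding

Let $D(X)\ne0$ be the discriminant of $\Phi_p$ with respect to $Y$. The function $g$ is integral over $\mathbb R[j]$, so for each $k\ge1$,
$$D(j)\,g^k=\sum_{\beta<n}a_{k,\beta}(j)\,j'^{\,\beta},\qquad a_{k,\beta}\in\mathbb R[X].$$
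By Proposition 3,
$$|g|\le(A+1)\max(1,|j|)\,e^{\Gamma(E')-\Gamma(E)}=O_{p,T}(\max(1,|j|)).$$
Each $a_{k,\beta}(j)$ is the trace, from $\mathbb R(j,j')$ to $\mathbb R(j)$, of $g^k$ times a function independent of $k$. Hence $\deg a_{k,\beta}\le k+\kappa$ for an integer $\kappa\ge0$ independent of $k$.

Round every coefficient of $\sum_\beta a_{k,\beta}(X)Y^\beta$ to a nearest multiple of $p$. Then add one of $0,p,\dots,np$, chosen so that the result vanishes at none of the at most $n$ points of $Y_0(p)$ with $j=0$. Call the result $P_k\in p\,\mathbb Z[X,Y]$, and put $d=k+\kappa+np$.

Near the cusps $j'=O_p(|j|^p)$, so $P_k(j,j')=o(|j|^d)$ there. On the compact supports of $\mu$ and $\mu'$,
$$P_k(j,j')=D(j)g^k+O_{p,T}\bigl(k\max(1,|j|)^k\bigr).\tag{13}$$

Set $\Psi_k=\frac1d\log\max(|P_k(j,j')|,|j|^d)$. We claim that
$$\limsup_{k\to\infty}\int\Psi_k\,d\mu\le\int\log^+|g|\,d\mu,\qquad \liminf_{k\to\infty}\int\Psi_k\,d\mu'\ge\int\log|g|\,d\mu'.\tag{14}$$
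The first inequality is immediate from (13).

For the second, Lemma 4 gives $|g|\ge(A-1)e^{-0.23}>1$ on the support of $\mu'$. Consider a point of this support with $D(j)\neq0$. If $|g|>|j|$, then (13) gives $\Psi_k\to\log|g|$. Otherwise $\Psi_k\ge\log|j|\ge\log|g|$. Fatou's lemma now proves the claim, since all the $\Psi_k$ are bounded below by the $\mu'$-integrable function $\log|j|$.

### Step 3. Algebraic points

By (11) and (14), we can fix $k$ such that
$$\int\Psi_k\,d\mu\le2\pi T-6\log T+O(1),\qquad\int\Psi_k\,d\mu'\ge2\pi T+6\log p-O(1).\tag{15}$$

For $|\zeta|=1$, put $Q_\zeta=P_k-\zeta X^d$. The function $Q_\zeta(j,j')$ has the same poles as $j^d$, so it has exactly $nd$ zeros on $Y_0(p)$, counted with multiplicity. The zero sets for different $\zeta$ are disjoint, because $P_k$ and $j$ have no common zero.

Let $Z_m$ be the zero divisor on $Y_0(p)$ of
$$\prod_{\zeta^m=1}Q_\zeta=P_k^m-X^{dm}\in\mathbb Z[X,Y].$$
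It consists of $mnd$ algebraic points counted with multiplicity, and each point has multiplicity at most $nd$.

The resultants of this polynomial with $\Phi_p$, with respect to $Y$ and to $X$, are integer polynomials. Their roots are the values of $j$ and of $j'$ on $Z_m$. We check that both are primitive. As $\Phi_p$ is monic in each variable, it suffices to show that $P_k-\zeta X^d$ is coprime to $\Phi_p$ over $\overline{\mathbb F}_\ell$, for every prime $\ell$ and every $\zeta\in\overline{\mathbb F}_\ell^{\times}$.

- If $\ell\ne p$, then $\Phi_p$ is irreducible over $\overline{\mathbb F}_\ell$ by Igusa's theorem [Ig]. The polynomial $P_k-\zeta X^d$ is nonzero and has smaller degree in $Y$.
- If $\ell=p$, then $P_k-\zeta X^d=-\zeta X^d$, and $X\nmid\Phi_p$.

The sum of the heights of the roots of a primitive integer polynomial is its logarithmic Mahler measure. Hence the mean of $h$ on $Z_m$ is
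$$\frac1m\sum_{\zeta^m=1}\frac1d\int\log|Q_\zeta(j,j')|\,d\mu.$$
The integral is continuous in $\zeta$, because it is $1/n$ times the logarithmic Mahler measure of a continuously varying polynomial of degree $nd$. By Riemann sums and Jensen's formula, the mean of $h$ on $Z_m$ tends to $\int\Psi_k\,d\mu$ as $m\to\infty$. In the same way, the mean of $h'$ tends to $\int\Psi_k\,d\mu'$.

### Step 4. Conclusion

Put $W=h'-h-6\log(pT)$. By (15), the mean of $W-7h/T$ on $Z_m$ tends to a limit that is at least $-C_1$, for an absolute constant $C_1>0$. Each point has weight at most $1/m$ in $Z_m$. So infinitely many points of $Y_0(p)(\overline{\mathbb Q})$ satisfy
$$W-7h/T\ge-C_1-1.$$
By Theorem C, all but finitely many of them also satisfy
$$W\le6\log\frac{h+8}{T}+27\le\frac{6h}T+75.$$
For these points, $h\le(C_1+76)T$ and $W\ge-C_1-1$. They give infinitely many pairs $(j,j')$. For $H\ge C_1+76$, the choice $T=\min\bigl(p,H/(C_1+76)\bigr)$ proves Theorem D. ∎
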